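\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\INT}{\mathrm{INT}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cas}{\operatorname{cas}}
\newcommand{\bdet}{\beta_\ast^{\mathrm{det}}}
\newcommand{\bmc}{\beta_\ast^{\mathrm{MC}}}
\newcommand{\bad}{\beta_\ast^{\mathrm{ad}}}

\title{The exact sampling complexity\\ of neural network approximation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
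\maketitle

\begin{abstract}
Suppose that a function on $[0,1]^d$ can be approximated uniformly at rate $n^{-\alpha}$ by deep ReLU networks with $n$ weights of controlled size. How fast can it be recovered, or integrated, from $m$ point samples? The answer was known for recovery in the uniform norm. We determine the optimal order for recovery in every $L^p$ norm and for integration, for deterministic and for Monte Carlo algorithms. Apart from one small range of parameters in dimension two, this gives the exact size of the theory-to-practice gap of Grohs and Voigtlaender. It also answers a question of Grohs, Lanthaler and Trautner.

The optimal recovery order is attained, for all $p$ at once, by empirical risk minimization on independent uniform samples. Neither randomization nor adaptive sampling improves it. In dimension $d\geq5$, however, the two together yield a strictly better order, and we identify exactly the values of $p$ for which this happens.
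\end{abstract}

\section{Introduction}

The neural network approximation spaces $A^{\alpha,\infty}_{\bl,\bc}([0,1]^d)$ of Grohs and Voigtlaender \cite{GV1,GV2} formalize the assumption that a function is well approximable by ReLU networks. A function in the unit ball $U$ of such a space is, for every $n$, within uniform distance $n^{-\alpha}$ of the networks with at most $n$ non-zero weights, at most $\bl(n)$ layers, and weights of size at most $\bc(n)$. These spaces were introduced to find out how much of the rate $\alpha$ can be realized by an algorithm that sees only point samples.

It was shown in \cite{GV1} that the order of convergence in the number of samples stays bounded as $\alpha\to\infty$. This is the \emph{theory-to-practice gap}, observed empirically in \cite{AD}. Its size is known when the error is measured in the uniform norm, where piecewise constant interpolation on a grid is optimal \cite{GV2}. For the $L^2$ norm, which is the usual loss in learning, and for integration, the known upper and lower bounds do not match. Grohs, Lanthaler and Trautner \cite{GLT} strengthened the hardness result, extended it to all $L^p$ norms, and asked whether their bound is sharp.

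In this paper we determine the optimal orders. In general they lie strictly between the earlier bounds, so that both better error estimates and better hardness results are needed.

\subsection{Description of Results}

Throughout, we make the assumptions of \cite[Theorems~1.1--1.3]{GV1}: the functions $\bl:\N\to\N_{\geq2}$ and $\bc:\N\to\N$ are non-decreasing, and
\[
 \bc(n)\asymp n^\theta(\ln 2n)^\kappa,\qquad
 \bl(n)\lesssim(\ln 2n)^\nu,\qquad
 \bl^\ast:=\sup_n\bl(n)\geq3
\]
for some $\theta,\nu\geq0$ and $\kappa\in\R$. We set
\[
 \gamma:=\theta\bl^\ast+\lfloor\bl^\ast/2\rfloor
 \qquad\text{and}\qquad
 D:=d\,(\alpha+\gamma).
\]
If $\bl^\ast=\infty$, then $\gamma=D=\infty$, and fractions with $D$ in the denominator are read as zero.

Let $\iota_p$ denote the problem of recovering $f\in U$ in $L^p([0,1]^d)$, and let $\INT$ denote the problem of computing $\int_{[0,1]^d}f$. We write $\bdet$ and $\bmc$ for the optimal orders of convergence of deterministic and of Monte Carlo algorithms. As in \cite{GV1,GV2,GLT}, these algorithms are non-adaptive; see Section~\ref{sec:def}.

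\subsubsection{The Optimal Orders}

For $p\in[1,\infty]$ define
\begin{equation}\label{eq:b}
 b(p):=
 \begin{cases}
  \min\Big\{\alpha,\ \ \dfrac1p+\dfrac{\alpha-1/p}{D-1},\ \ \dfrac1p+\dfrac\alpha D\Big\} & \text{if } D\geq2,\\[3mm]
  \min\Big\{\dfrac{2\alpha}{D},\ \ \dfrac1p+\dfrac\alpha D\Big\} & \text{if } D<2.
 \end{cases}
\end{equation}
The second case occurs only for $d=1$.

\begin{theorem}\label{thm:main}
Let $d\in\N$, $\alpha>0$ and $p\in[1,\infty]$. If $d=2$ and $\bl^\ast=3$, assume that $\alpha+3\theta\geq\frac14$. Then
\[
 \bdet(\iota_p)=\bmc(\iota_p)=b(p),\qquad
 \bdet(\INT)=b(1),\qquad
 \bmc(\INT)=\tfrac12+b(2).
\]
The deterministic orders do not change if adaptive sampling is allowed. If $\bl^\ast<\infty$, then each minimal error equals the corresponding power of $m$ up to powers of $\ln m$.
\end{theorem}

For $2<D<\infty$, the three terms in \eqref{eq:b} are active for $p\leq1/\alpha$, for $1/\alpha\leq p\leq D/\alpha$, and for $p\geq D/\alpha$, respectively. In particular, \emph{there is a theory-to-practice gap in $L^p$ if and only if $\alpha>1/p$}. For unbounded depth the order is $\min\{\alpha,1/p\}$.

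The orders shown to be attainable in \cite{GV1} are $\frac1{2+2/\alpha}$ for $\iota_2$, $\frac1{2+1/\alpha}$ for deterministic integration, and $\frac12+\frac1{2+2/\alpha}$ for Monte Carlo integration. Theorem~\ref{thm:main} improves all three for every $\alpha$. The hardness result of \cite{GLT}, stated there for $\bc\equiv1$, is $\bmc(\iota_p)\leq\frac1p+\frac\alpha D$. \emph{For bounded depth this bound is sharp if and only if $p\geq D/\alpha$}; see also Remark~\ref{rem:GLT}. Since $D/\alpha>d$, it is then never sharp in $L^2$ when $d\geq2$. For example, let $d=10$, $\alpha=1$, $\bl\equiv4$ and $\bc\equiv1$. The optimal $L^2$ order was known to lie in $[\frac14,\frac8{15}]$, and it equals $\frac{15}{29}$.

Formula \eqref{eq:b} has the following meaning. An error of height $n^{-\alpha}$ that escapes $m$ well-placed samples behaves like a collection of spikes of volume $1/m$ each. By counting parameters, there are at most about $n$ spikes. There is also a geometric constraint. A network with $n$ weights is a difference of two convex functions whose gradients lie in a set of volume about $n^{\gamma d}$, and each spike uses up a volume $(n^{-\alpha}m^{1/d})^d$ of gradients. Hence there are at most about $n^D/m$ spikes. We prove both constraints and show that they can be saturated simultaneously.

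\subsubsection{Optimal Learning Algorithms}

The error bounds in Theorem~\ref{thm:main} follow from the next result, which holds for all $d$ and $\alpha$.

\begin{theorem}\label{thm:erm}
There is a constant $C=C(d,\alpha,\bl,\bc)$ with the following property. Let $X$ consist of $m\geq2$ independent uniform points in $[0,1]^d$. With probability at least $1-1/m$, for all $f,g\in U$ and all $p\in[1,\infty]$,
\[
 \|f-g\|_{L^p}\leq14\max_{x\in X}|f(x)-g(x)|+C(\ln m)^C\,m^{-b(p)}.
\]
\end{theorem}

Thus \emph{empirical risk minimization over $U$ on random samples is optimal in all $L^p$ norms simultaneously}, and it is stable under bounded noise. Tensor product grids, which are optimal for $p=\infty$ by \cite{GV2}, behave very differently for finite $p$. No algorithm based on them has order above $2/d$ (Remark~\ref{rem:grid}), whereas $b(p)\geq\min\{\alpha,1/p\}$ in every dimension.

\subsubsection{Adaptive Sampling}

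By Theorem~\ref{thm:main}, neither randomization nor adaptivity improves the order of recovery. Their combination does. Let $\bad$ be the optimal order of randomized algorithms that may choose each sample point after seeing the previous values.

\begin{theorem}\label{thm:ad}
Let $d\geq5$, $\bl^\ast<\infty$, $\alpha>0$ and $p\in[1,\infty]$. Then
\begin{equation}\label{eq:ad}
 \min\Big\{\alpha,\ \frac1p+\frac{\alpha-1/p}{D-d/4},\ \frac1p+\frac\alpha D\Big\}
 \leq\bad(\iota_p)\leq
 \min\Big\{\alpha,\ \frac1p+\frac\alpha D\Big\}.
\end{equation}
Consequently, $\bad(\iota_p)>\bmc(\iota_p)$ if and only if $1/\alpha<p<D/\alpha$. Moreover, $\bad(\INT)>\bmc(\INT)$ if and only if $\alpha>\frac12$.
\end{theorem}

The two sides of \eqref{eq:ad} agree for $p\leq1/\alpha$ and for $p\geq4(\alpha+\gamma)/\alpha$. We do not determine the adaptive order between these values. We also leave open the exact orders in the case $d=2$, $\bl^\ast=3$, $\alpha+3\theta<\frac14$ excluded from Theorem~\ref{thm:main}. All results concern the number of samples; nothing is claimed about running time.

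\subsection{Related Work}

The closest works are \cite{GV1,GV2,GLT}. The case $p=\infty$ of Theorem~\ref{thm:main} is due to \cite{GV1}. The refined hardness results for $L^2$ recovery and integration in \cite[Sections~7 and~9]{GV1} use sums of univariate hat functions. They already have the shape \eqref{eq:b}, with $\alpha+\gamma$ in place of $D$, and our results show that they are sharp for $d=1$. The bound of \cite{GLT} comes from a single randomly placed spike. Berner, Grohs and Voigtlaender \cite{BGV} use single spikes to obtain lower bounds for fixed architectures, including adaptive algorithms.

Bonito, Cohen, Dahmen, DeVore, Petrova and Siegel \cite{BCDDPS} recently found the sampling numbers of Lipschitz convex functions, which are of order $m^{-\min\{2/d,\,1/d+1/p\}}$ up to logarithms. They also showed that grids are suboptimal for this class. Lemmas~\ref{lem:caps} and~\ref{lem:local} give a level-set estimate with the same scaling for differences of convex functions. Lemma~\ref{lem:caps}(b) is a functional version of the volume-sensitive bound on caps of Arya, Arya, da Fonseca and Mount \cite{AAFM}, and the use of polarity in its proof is their idea.

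That ReLU networks are differences of convex functions is well known; see \cite{ZNL}. Lemma~\ref{lem:convexentropy} adapts the path norm bounds of \cite{NTS,BK}. The use of $K^{d-1}$ ridge directions to resolve $K^d$ frequencies in Lemma~\ref{lem:features} is familiar from \cite{Pet}. We also use Bakhvalov's averaging method and variance reduction by separation of the main part; see \cite{Nov}. Heinrich \cite{Hei} showed that adaptivity can improve the order of randomized algorithms for linear problems on convex classes.

\subsection{Structure of the Paper}

Section~\ref{sec:def} contains the definitions and two basic properties of the spaces. Section~\ref{sec:upper} proves Theorem~\ref{thm:erm} and the error bounds in Theorem~\ref{thm:main}. Section~\ref{sec:lower} proves the hardness results, and Section~\ref{sec:adaptive} constructs the adaptive algorithm.

\section{Neural network approximation spaces and sampling complexity}\label{sec:def}

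We write $Q=[0,1]^d$ and $\varrho(t)=\max\{0,t\}$. The symbol $|\cdot|$ denotes the Lebesgue measure of a set or the Euclidean norm of a vector, and $\#$ denotes cardinality. Lipschitz constants refer to the $\ell^\infty$ norm on $\R^d$.

The number $m$ of samples is always assumed to be large. We write $a\lesssim a'$ for $a\leq Ca'$ and $a\lessapprox a'$ for $a\leq C(\ln m)^Ca'$. The two-sided versions are $\asymp$ and $\approx$. Constants depend only on $d,\alpha,\bl,\bc$ and, in Section~\ref{sec:lower}, on an auxiliary depth $L$.

\subsection{Networks, spaces and algorithms}

A network with $L$ layers computes $T_L\circ\varrho\circ T_{L-1}\circ\cdots\circ\varrho\circ T_1$, where $T_jx=A_jx+b_j$ and $\varrho$ acts componentwise. Its weights are the entries of the $A_j$ and $b_j$. Let $\Sigma_n$ be the set of functions $\R^d\to\R$ computed by networks with at most $\bl(n)$ layers and at most $n$ non-zero weights, all of modulus at most $\bc(n)$. By \cite[Lemma~2.1]{GV2}, the unit ball of $A^{\alpha,\infty}_{\bl,\bc}(Q)$ is
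\[
 U=\Big\{f\in C(Q):\ \|f\|_{L^\infty}\leq1\ \text{ and }\ \inf_{F\in\Sigma_n}\|f-F\|_{L^\infty(Q)}\leq n^{-\alpha}\ \text{ for all }n\in\N\Big\}.
\]

A \emph{deterministic algorithm with $m$ samples} evaluates $f$ at points $x_1,\dots,x_m\in Q$ and returns an output that depends only on these values. It is \emph{non-adaptive} if the points are fixed. In an \emph{adaptive} algorithm, $x_i$ is a Borel function of $(f(x_1),\dots,f(x_{i-1}))\in\R^{i-1}$.

A \emph{randomized algorithm with $m$ samples} is a random family $(A_\omega)$ of deterministic algorithms with $m(\omega)$ samples, such that $\EE\,m(\omega)\leq m$ and $(\omega,f)\mapsto A_\omega(f)$ is measurable. It is a \emph{Monte Carlo algorithm} if all $A_\omega$ are non-adaptive. For $S\in\{\iota_p,\INT\}$, its error is $\sup_{f\in U}\EE\|S(f)-A_\omega(f)\|$. The optimal order of a class of algorithms is the supremum of all $\beta\geq0$ for which the minimal error with $m$ samples is $O(m^{-\beta})$.

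\subsection{Entropy and convex decomposition}

The first lemma is the entropy bound of \cite[Section~6]{GV1}. We include the short argument.

\begin{lemma}\label{lem:entropy}
For $0<h\leq1$, the set $U$ has an $h$-net $\mathcal N_h\subset U$ in the uniform norm with $\ln\#\mathcal N_h\lesssim h^{-1/\alpha}\ln^{\nu+1}(2/h)$.
\end{lemma}

\begin{proof}
Let $n=\lceil(8/h)^{1/\alpha}\rceil$, $L=\bl(n)$ and $M=(n+d+1)\bc(n)$. Every $f\in U$ is within $h/4$ of an element of $\Sigma_n$. After deleting superfluous neurons, the corresponding network has at most $n$ neurons in each hidden layer. There are thus $\exp(O(n\ln2n))$ choices for its depth and the positions of its non-zero weights. By induction over the layers, rounding the weights towards zero to multiples of $\varepsilon$ changes the output on $Q$ by at most $LM^L\varepsilon$. Taking $\varepsilon=h/(4LM^L)$, we cover $U$ by $\exp(O(nL\ln2n))$ balls of radius $h/2$. Choose a point of $U$ in each ball that meets $U$.
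\end{proof}

Next, define classes of functions on $\R^d$ by
\[
 \mathcal C_1:=\{x\mapsto w\cdot x+a:\ \|w\|_{\ell^1}\leq1,\ a\in\R\},\qquad
 \mathcal C_{j+1}:=\operatorname{conv}\{\max\{G,H\}:\ G,H\in\mathcal C_j\}.
\]
These classes are convex, increasing in $j$, and invariant under addition of constants. Their elements are convex and $1$-Lipschitz. The following lemma refines the Lipschitz estimate \cite[Lemma~4.1]{GV1}.

\begin{lemma}\label{lem:dc}
Let $L=\bl^\ast<\infty$ and $P_n:=d\,\bc(n)^Ln^{\lfloor L/2\rfloor}$. Then $\Sigma_n\subset P_n\,(\mathcal C_L-\mathcal C_L)$.
\end{lemma}

\begin{proof}
Consider an admissible network with $L'\leq L$ layers. Let $\pi_0=(1,\dots,1)^T\in\R^d$ and $\pi_j=\bar A_j\pi_{j-1}$, where $\bar A_j$ is the entrywise modulus of $A_j$. We claim that the $i$-th output of the $j$-th affine map, as a function of the network input, lies in $\pi_{j,i}(\mathcal C_j-\mathcal C_j)+\R$. This is clear for $j=1$. For the induction step, use $\varrho(G-H)=\max\{G,H\}-H$ and the fact that $\mathcal C_{j+1}-\mathcal C_{j+1}$ is convex and symmetric. Additive constants can be absorbed into $G$, unless $\pi_{j,i}=0$, in which case the neuron is constant.

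The number $\pi_{L'}$ is a sum over the input-output paths with non-zero weights, and each term is at most $\bc(n)^{L'}$. A path is determined by its input node and its edges in the layers $2,4,\dots$. Hence there are at most $dn^{\lfloor L'/2\rfloor}$ paths, and $\pi_{L'}\leq P_n$.
\end{proof}

\section{Error bounds for recovery and integration}\label{sec:upper}

\subsection{Small Caps of Convex Functions}

Fix $P>0$ and let $u:\R^d\to\R$ be convex and $P$-Lipschitz. For $\xi\in\R^d$ and $h,v>0$, define the \emph{cap}
\[
 \Cp_u(\xi,h):=\Big\{x\in Q:\ u(x)-\xi\cdot x\leq h+\min_{y\in Q}\big(u(y)-\xi\cdot y\big)\Big\}
\]
and the union of the small caps
\[
 \mathcal B(u,h,v):=\bigcup\big\{\Cp_u(\xi,h):\ \|\xi\|_{\ell^1}\leq P,\ |\Cp_u(\xi,h)|\leq v\big\}.
\]
Caps are compact and convex, and they do not change if a constant is added to $u$. Let $\lambda\geq1$. The homothety of ratio $1/\lambda$ about a minimizer of $u(y)-\xi\cdot y$ on $Q$ maps $\Cp_u(\xi,\lambda h)$ into $\Cp_u(\xi,h)$. Hence
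\begin{equation}\label{eq:doubling}
 |\Cp_u(\xi,\lambda h)|\leq\lambda^d\,|\Cp_u(\xi,h)|.
\end{equation}

\begin{lemma}\label{lem:caps}
Let $0<h\leq P$ and $v>0$.
\begin{itemize}
\item[(a)] If $v<(h/(2P))^d$, then $\mathcal B(u,h,v)$ is empty.
\item[(b)] The set $\mathcal B(u,h,v)$ is contained in a Borel subset of $Q$ of measure at most $C(d)\,v^2(P/h)^d$.
\item[(c)] Let $\tilde u$ be convex and $P$-Lipschitz with $\|u-\tilde u\|_{L^\infty(Q)}\leq\varepsilon$, where $\varepsilon\geq h$. Then
$\mathcal B(u,h,v)\subset\mathcal B\big(\tilde u,3\varepsilon,(5\varepsilon/h)^dv\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=\Cp_u(\xi,h)$ with $\|\xi\|_{\ell^1}\leq P$. Let $w(y)=u(y)-\xi\cdot y+\text{const}$ be normalized so that $\min_Qw=w(x_0)=0$ with $x_0\in Q$. Since $w$ is $2P$-Lipschitz, $M$ contains an axis-parallel cube of side $h/(2P)$. This proves (a).

For (b), suppose that $|M|\leq v$ and $x\in M$. Consider the scaled polar body
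\[
 M^\ast:=\{\eta\in\R^d:\ |\eta\cdot(y-y')|\leq h/2\ \text{ for all }y,y'\in M\}.
\]
The cube inside $M$ shows that $\|\eta\|_{\ell^1}\leq P$ on $M^\ast$. By John's theorem, there is a centered ellipsoid $E$ with $|E|\leq v$ and $M-M\subset2dE$. The product of the volumes of $E$ and its polar depends only on $d$. Therefore $|M^\ast|\geq c_0h^d/v$ with $c_0=c_0(d)>0$.

Fix $\eta\in M^\ast$. If $y\in Q$ and $w(y)>h$, then $x_0+\frac h{w(y)}(y-x_0)\in M$ by convexity. It follows that
\[
 |\eta\cdot(y-x_0)|\leq\tfrac12\max\{h,w(y)\}\qquad\text{for all }y\in Q.
\]
Thus $w_\eta(y):=w(y)-\eta\cdot(y-x_0)$ satisfies $w_\eta\geq(w-h)/2$ on $Q$. Moreover, $\min_Qw_\eta\in[-h/2,0]$ and $w_\eta(x)\leq3h/2$. We conclude that
\[
 x\in\Cp_u(\xi+\eta,2h)\subset\{y\in Q:w_\eta(y)\leq2h\}\subset\Cp_u(\xi,5h).
\]
By \eqref{eq:doubling}, the pair $(x,\xi+\eta)$ belongs to the Borel set
\[
 \Gamma:=\big\{(x',\xi'):\ \|\xi'\|_{\ell^1}\leq2P,\ x'\in\Cp_u(\xi',2h),\ |\Cp_u(\xi',2h)|\leq5^dv\big\}.
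\]
So the section of $\Gamma$ over each $x\in\mathcal B(u,h,v)$ has measure at least $c_0h^d/v$. Integrating first over $x'$ shows that $|\Gamma|\leq(4P)^d5^dv$. Now (b) follows from Fubini's theorem and Markov's inequality.

Part (c) follows from $\Cp_u(\xi,h)\subset\Cp_{\tilde u}(\xi,3\varepsilon)\subset\Cp_u(\xi,5\varepsilon)$ and \eqref{eq:doubling}.
\end{proof}

The next lemma shows that a difference of convex functions can hide from well-spread samples only inside small caps.

\begin{lemma}\label{lem:local}
Suppose that $X\subset Q$ meets every compact convex subset of $Q$ of volume at least $4^{-d}v$. Let $G,H:\R^d\to\R$ be convex, and let $u=G+H$ be $P$-Lipschitz. If $\phi\in C(Q)$ satisfies $|\phi-(G-H)|\leq h$ on $Q$ and $|\phi|\leq h$ on $X$, then
\[
 \{x\in Q:|\phi(x)|>7h\}\subset\mathcal B(u,h,v).
\]
\end{lemma}

\begin{proof}
Let $x\in Q\setminus\mathcal B(u,h,v)$. Let $a_G,a_H$ be supporting affine functions of $G,H$ at $x$, and let $\xi$ be the gradient of $a_G+a_H$. Then $\|\xi\|_{\ell^1}\leq P$, and
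\[
 M:=\Cp_u(\xi,h)=\{y\in Q:\ (G-a_G)(y)+(H-a_H)(y)\leq h\}
\]
contains $x$. Hence $|M|>v$. Both summands in the last display are non-negative. Therefore $a:=a_G-a_H$ satisfies $|G-H-a|\leq h$ on $M$, and $|a|\leq3h$ on $X\cap M$.

Let $y_0$ maximize $|a|$ on $M$. On the set $y_0+\frac14(M-y_0)\subset M$ we have $|a|\geq|a(y_0)|/2$, and this set meets $X$. Thus $|a|\leq6h$ on $M$. Since $a(x)=(G-H)(x)$, we obtain $|\phi(x)|\leq7h$.
\end{proof}

\subsection{Recovery from Random Samples}

\begin{proof}[Proof of Theorem~\ref{thm:erm}]
Let $I=\lceil2\alpha\log_2m\rceil$ and $\mathcal H=\{2^{-i}:0\leq i\leq I\}$. For $h\in\mathcal H$ write $t=h^{-1/\alpha}$.

\medskip
\textbf{Step 1 (Properties of the sample).}
Let $v=C(d)\,m^{-1}\ln m$ with a large constant $C(d)$. With probability at least $1-1/m$, both of the following hold.
\begin{itemize}
\item[(X1)] $X$ meets every compact convex subset of $Q$ of volume at least $4^{-d}v$.
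\item[(X2)] If $h\in\mathcal H$ and $\phi,\phi'\in\mathcal N_h$, and the set $\{|\phi-\phi'|>3h\}$ misses $X$, then its measure is at most $m^{-1}\ln\big(2m(I+1)(\#\mathcal N_h)^2\big)$.
\end{itemize}
Indeed, a set as in (X1) contains an ellipsoid of volume at least $(4d)^{-d}v$, by John's theorem. Ellipsoids form a class of finite VC dimension $V$. By the $\varepsilon$-net theorem \cite{BEHW}, for $m\geq\max\{V,8/\varepsilon\}$ the probability that $X$ misses some ellipsoid in $Q$ of volume at least $\varepsilon$ is at most $2(2em/V)^V2^{-\varepsilon m/2}$. So (X1) fails with probability at most $1/(2m)$. The same is true of (X2), by a union bound, since $X$ misses a fixed set $E$ with probability at most $e^{-m|E|}$.

\medskip
\textbf{Step 2 (Level sets of the error).}
Let $f,g\in U$ and $\tau=\max_X|f-g|$. For $h\in\mathcal H$ with $h\geq\tau$, put $E_h=\{|f-g|>7h\}$. Choose $\phi,\phi'\in\mathcal N_h$ within distance $h$ of $f,g$. The set $\{|\phi-\phi'|>3h\}$ contains $E_h$ and misses $X$. By (X2) and Lemma~\ref{lem:entropy},
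\begin{equation}\label{eq:level1}
 |E_h|\lessapprox\min\{1,t/m\}.
\end{equation}

Now suppose that $L=\bl^\ast<\infty$. Let $n=\lceil(4/h)^{1/\alpha}\rceil$ and $P=4P_n$, so that $h\leq P$ and $P/h\approx t^{\alpha+\gamma}$. Each of $f,g$ is within $h/2$ of an element of $\Sigma_n$. By Lemma~\ref{lem:dc}, $f-g$ is within $h$ of a function $G-H$ with $G,H\in2P_n\mathcal C_L$. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:inclusion}
 E_h\subset\mathcal B(u,h,v)\qquad\text{for some }u\in P\,\mathcal C_L.
\end{equation}
Parts (a) and (b) of Lemma~\ref{lem:caps} now yield
\begin{equation}\label{eq:level2}
 |E_h|\lessapprox t^D/m^2,\qquad\text{and}\qquad E_h=\varnothing\ \text{ unless }\ m\lessapprox t^D.
\end{equation}

\medskip
\textbf{Step 3 (Summation over the levels).}
We claim that $h\|\one_{E_h}\|_{L^p}\lessapprox m^{-b(p)}$. If $\bl^\ast=\infty$, this follows from \eqref{eq:level1}, because $t\geq1$.

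Otherwise, assume that $E_h\neq\varnothing$, and write $\max\{t,m^{1/D}\}=m^s$. Then $t\approx m^s$ by \eqref{eq:level2}. Estimates \eqref{eq:level1} and \eqref{eq:level2} give $h\|\one_{E_h}\|_{L^p}\lessapprox m^{-\Phi_1(s)}$, where
\begin{equation}\label{eq:Phi}
 \Phi_\vartheta(s):=\alpha s+\frac1p\max\Big\{0,\ 1-s,\ 1-\frac{Ds-1}\vartheta\Big\},\qquad s\geq1/D.
\end{equation}
This function is piecewise linear and eventually increasing. Its minimum is attained at $s=1/D$ or at a breakpoint. The breakpoints are $1/(D-\vartheta)$ and $1$ if $D\geq1+\vartheta$; otherwise the only one is $(1+\vartheta)/D$. Evaluating at these points gives $\min\Phi_1=b(p)$ and proves the claim.

Since $|f-g|\leq2$, we may assume that $\tau\leq1$. Let $h_\ast$ be the smallest element of $\mathcal H$ with $h_\ast\geq\tau$. As $E_1$ is empty,
\[
 |f-g|\leq7h_\ast+14\sum_{h\in\mathcal H,\ h\geq h_\ast}h\,\one_{E_h}.
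\]
The theorem follows, because $h_\ast\leq\max\{2\tau,m^{-2\alpha}\}$, $b(p)\leq2\alpha$ and $I\lesssim\ln m$.
\end{proof}

\begin{proof}[Proof of the error bounds in Theorem~\ref{thm:main}]
Fix a set $X$ satisfying (X1) and (X2), and an ordering of $\mathcal N_{2^{-I}}$. Let $A_X(f)$ be the first $g\in\mathcal N_{2^{-I}}$ with $\max_X|f-g|\leq2^{-I}$. This is a measurable, deterministic, non-adaptive algorithm, and $\|f-A_X(f)\|_{L^p}\lessapprox m^{-b(p)}$.

The quadrature rule $\int A_X(f)$ has error $\lessapprox m^{-b(1)}$. Finally, let $y_1,\dots,y_m$ be independent uniform points and $g=A_X(f)$. The Monte Carlo rule $\int g+\frac1m\sum_i(f-g)(y_i)$ uses $2m$ non-adaptive samples. Its expected error is at most $m^{-1/2}\|f-g\|_{L^2}\lessapprox m^{-1/2-b(2)}$.
\end{proof}

\section{Hardness of recovery and integration}\label{sec:lower}

To match the error bounds, we must hide $k=K^d$ essentially independent spikes of width $\delta$ in a network with $O(k)$ neurons. Building each spike separately requires coefficients of total size $k/\delta$, which is too much. We use instead a periodic mask, of cost $K/\delta$, and a slowly varying random function that sets the heights of the spikes, of cost $K^{(d+3)/2}$.

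\subsection{Two Network Constructions}

Let $\mathcal S(N,V)$ be the set of functions
\[
 x\mapsto\sum_{i\leq N}a_i\,\varrho(w_i\cdot x+b_i)\qquad\text{with}\qquad\|w_i\|_{\ell^\infty}\leq1,\quad|b_i|\leq1,\quad\sum_i|a_i|\leq V.
\]
The coefficients $a_i$ may be scalars or vectors. Constants are included, by taking $w_i=0$ and $b_i=1$. The first lemma uses the amplifying layers from \cite[Section~3.3]{GV2}.

\begin{lemma}\label{lem:amplify}
Let $3\leq L\leq\bl(n)$ and $C_0=2d+2+L$. Let $g\in\mathcal S(n,\bc(n)^Ln^{\lfloor L/2\rfloor})$ be scalar-valued with $g\leq(C_0n)^{-\alpha}$ on $Q$. Then $\varrho\circ g\in U$.
\end{lemma}

\begin{proof}
Put $M=\bc(n)$ and $\Lambda=M^{L-2}n^{\lfloor L/2\rfloor-1}$. The moduli of the coefficients of $g/\Lambda$ sum to at most $M^2n$. By splitting terms, we can write $g/\Lambda$ with at most $2n$ terms whose coefficients satisfy $|a|\leq M^2$. Each term equals $(a/M)\varrho(Mw\cdot x+Mb)$. So two layers with at most $2n(d+2)$ weights of size at most $M$ compute $g/\Lambda$.

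Append $\lfloor L/2\rfloor-1$ pairs of layers of shape $1\to n\to1$ and, if $L$ is odd, one layer of shape $1\to1$. Give these layers matrix entries $M$ and zero biases. They map $y$ to $\Lambda\varrho(y)$ and have at most $(L-2)n$ weights. Hence $\varrho\circ g\in\Sigma_{n'}$ for all $n'\geq C_0n$. For $n'<C_0n$, the zero network approximates $\varrho\circ g$ on $Q$ to within $(n')^{-\alpha}$.
\end{proof}

\begin{lemma}\label{lem:features}
Let $K\in\N$, $Z=\{0,\dots,K-1\}^d$, $k=K^d$ and $c_1=1/(200d)$. There are an orthonormal basis $(e_z)_{z\in Z}$ of $\R^Z$ and an $\R^Z$-valued function $\Psi\in\mathcal S(Ck,CK^{(d+3)/2})$, with $C=C(d)$, such that
\[
 |\Psi|\leq2\ \text{ on }[-1,1]^d\qquad\text{and}\qquad|\Psi-e_z|\leq\tfrac14\ \text{ on }\ z/K+[0,c_1/K]^d\quad(z\in Z).
\]
\end{lemma}

\begin{proof}
The function $\cas(s):=\cos2\pi s+\sin2\pi s$ is $9$-Lipschitz and bounded by $\sqrt2$. Since $\cas(s)\cas(s')=\cos2\pi(s-s')+\sin2\pi(s+s')$, the vectors $e_z:=k^{-1/2}(\cas(j\cdot z/K))_{j\in Z}$ are orthonormal.

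Let $\Theta$ be a $(c_1/K)$-net of the unit sphere of $(\R^d,\ell^1)$ with $\#\Theta\lesssim K^{d-1}$. For $j\in Z$, put $r_j=\|j\|_{\ell^1}\leq dK$ and choose $\omega_j\in\Theta$ with $\|j-r_j\omega_j\|_{\ell^1}\leq\frac1{200}$. Let $q_j$ be the piecewise linear interpolant of $s\mapsto\cas(r_js)$ on $[-1,1]$, at equidistant knots $s_l$ of spacing $c_1/K$. Its slopes are $O(K)$, so
\[
 q_j(s)=q_j(-1)+\sum_l\lambda_{j,l}\,\varrho(s-s_l)
\]
with $O(K)$ terms and $|\lambda_{j,l}|\lesssim K$. Use this formula on all of $\R$, and set $\Psi(x):=k^{-1/2}(q_j(\omega_j\cdot x))_{j\in Z}$.

For $x\in[-1,1]^d$ we have $|q_j(\omega_j\cdot x)|\leq\sqrt2$ and $|q_j(\omega_j\cdot x)-\cas(j\cdot x)|\leq\frac{18}{200}$. For $x\in z/K+[0,c_1/K]^d$ we also have $|\cas(j\cdot x)-\cas(j\cdot z/K)|\leq\frac9{200}$. This proves the two estimates.

All components of $\Psi$ use the same $N\lesssim k$ neurons, namely a constant and the functions $\varrho(\omega\cdot x-s_l)$ with $\omega\in\Theta$. The vector coefficients $a_i$ of these neurons satisfy
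\[
 \sum_i|a_i|^2=\frac1k\sum_{j\in Z}\Big(q_j(-1)^2+\sum_l\lambda_{j,l}^2\Big)\lesssim K^3.
\]
By the Cauchy--Schwarz inequality, $\sum_i|a_i|\lesssim K^{(d+3)/2}$.
\end{proof}

\subsection{A Random Array of Spikes}\label{sub:array}

Fix an integer $L$ with $3\leq L\leq\bl^\ast$, and put $\gamma_L=\theta L+\lfloor L/2\rfloor$. Let $K\in\N$ satisfy $k=K^d\leq64^dm$. Set $R=\lceil(256m/k)^{1/d}\rceil$ and $\delta=c_1/(KR)\asymp m^{-1/d}$, and define
\[
 \Omega=\bigcup_{z\in Z}\Big(\frac zK+(0,\delta)^d\Big),\qquad
 \Omega'=\bigcup_{z\in Z}\Big(\frac zK+\Big[\frac\delta4,\frac{3\delta}4\Big]^d\Big),\qquad
 Y=\frac{\{0,\dots,R-1\}^d}{KR}.
\]
The $R^d$ sets $y+\Omega$ with $y\in Y$ are pairwise disjoint subsets of $Q$, and $|\Omega'|\asymp|\Omega|\asymp k/m$.

Let $\lambda:\R\to[0,1]$ be the sum of the $K$ trapezoidal functions that vanish outside $i/K+(0,\delta)$ and equal one on $i/K+[\delta/4,3\delta/4]$, for $0\leq i<K$. The mask
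\[
 T(x):=\ln m\cdot\sum_{i=1}^d(1-\lambda(x_i))
\]
is non-negative, vanishes on $\Omega'$, and is at least $\ln m$ outside $\Omega$. For $y\in Y$ and $\zeta\in\R^Z$, put
\[
 g_\zeta(x):=\zeta\cdot\Psi(x)-T(x),\qquad f_{y,\zeta}(x):=\one_\Omega(x-y)\,\varrho\big(g_\zeta(x-y)\big).
\]

Let $\mathcal E$ be the set of all $\zeta$ such that $|\zeta\cdot a_i|\leq|a_i|\ln m$ for every coefficient $a_i$ of $\Psi$, and $|\zeta\cdot\Psi|\leq\ln m$ on $[-1,1]^d$. Call an event \emph{negligible} if its probability decays faster than every power of $m$. If $\zeta$ is a standard Gaussian vector on any subspace of $\R^Z$, then $\{\zeta\notin\mathcal E\}$ is negligible, uniformly in $K$ and in the subspace. Indeed, the first condition consists of $O(m)$ Gaussian tail events. When it holds, $\zeta\cdot\Psi$ has Lipschitz constant $O(m^2\ln m)$. For the second condition it then suffices that $|\zeta\cdot\Psi|\leq\frac12\ln m$ on a grid of $O(m^{2d})$ points, and at each point the variance is at most $4$.

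For $\zeta\in\mathcal E$, the indicator in the definition of $f_{y,\zeta}$ is redundant on $Q$. Moreover, by homogeneity of $\varrho$,
\[
 g_\zeta(\,\cdot-y)\in\mathcal S(C_1k,\,C_1V\ln m),\qquad\text{where}\quad V:=K^{(d+3)/2}+Km^{1/d}
\]
and $C_1=C_1(d)\geq1$. Define
\begin{equation}\label{eq:nh}
 n:=\Big\lceil C_1\max\big\{k,V^{1/(\alpha+\gamma_L)}\big\}\Big\rceil,\qquad
 h:=\frac1{\ln m}\min\Big\{(C_0n)^{-\alpha},\ \frac{\bc(n)^Ln^{\lfloor L/2\rfloor}}{C_1V}\Big\}\approx n^{-\alpha}.
\end{equation}
For large $m$ we have $\bl(n)\geq L$. Lemma~\ref{lem:amplify} then shows that
\begin{equation}\label{eq:inU}
 h\,f_{y,\zeta}\in U\qquad\text{for all }y\in Y\text{ and }\zeta\in\mathcal E.
\end{equation}

Finally, a few linear measurements of $\zeta$ leave most of the spikes undetermined. Let $W\subset\R^Z$ be a subspace, let $\Pi_W$ be the orthogonal projection onto it, and put $\sigma_x:=|\Pi_{W^\perp}\Psi(x)|$. Then
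\begin{equation}\label{eq:variance}
 \dim W\leq k/16\qquad\Longrightarrow\qquad\big|\{x\in\Omega':\sigma_x\geq\tfrac12\}\big|\geq\tfrac34|\Omega'|.
\end{equation}
To see this, note that $\sum_z|\Pi_We_z|^2=\dim W$. Hence $|\Pi_We_z|\leq\frac12$ for at least three quarters of all $z$. On the corresponding cubes, Lemma~\ref{lem:features} gives $\sigma_x\geq\frac{\sqrt3}2-\frac14>\frac12$.

\subsection{Lower Bounds for the Error}

\begin{theorem}\label{thm:lower}
In the setting of Section~\ref{sub:array}, the following holds for all large $m$.
\begin{itemize}
\item[(a)] Every deterministic algorithm with $m$ samples, adaptive or not, has error $\gtrsim h(k/m)^{1/p}$ for $\iota_p$ and $\gtrsim hk/m$ for $\INT$.
\item[(b)] Every Monte Carlo algorithm with $m$ samples has error $\gtrsim h(k/m)^{1/p}$ for $\iota_p$ and $\gtrapprox m^{-1/2}h(k/m)^{1/2}$ for $\INT$. If $k=1$ or $k\geq32m$, this also holds for adaptive randomized algorithms.
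\end{itemize}
\end{theorem}

\begin{proof}
We use two observations throughout. First, a function supported in $y+\Omega$ satisfies $\|\cdot\|_{L^p}\geq|\Omega|^{1/p-1}\|\cdot\|_{L^1}$. Second, $0\leq f_{y,\zeta}\leq2|\zeta|$, so all random variables below have second moments bounded by a power of $m$. Since $|\Omega|\gtrsim1/m$, discarding a negligible event changes their expectations by $o(|\Omega|)$. A sample point that lies in $y+\Omega$ will be called a \emph{hit}.

\medskip
\textbf{Step 1 (Deterministic algorithms).}
Let $x_1,\dots,x_m$ be the points chosen for the input $0$. For some $y\in Y$ there are at most $m/R^d\leq k/16$ hits. Let $W$ be the span of the vectors $\Psi(x_i-y)$ over the hits, and let $\zeta$ be a standard Gaussian vector on $W^\perp$. Then $f_{y,\zeta}$ vanishes at all $x_i$, and \eqref{eq:variance} gives
\[
 \EE\int f_{y,\zeta}\geq\int_{\Omega'}\frac{\sigma_x}{\sqrt{2\pi}}\,dx\gtrsim|\Omega|.
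\]
Hence $\int f_{y,\zeta}\gtrsim|\Omega|$ for some $\zeta\in\mathcal E\cap W^\perp$. The algorithm cannot distinguish $hf_{y,\zeta}\in U$ from $0$. This proves (a).

\medskip
\textbf{Step 2 (Two inputs with the same data).}
Let $y\in Y$ be uniform, and let $\zeta$ be an independent standard Gaussian vector on $\R^Z$. A randomized algorithm with $m$ samples uses at most $2m$ samples with probability at least $\frac12$. By \eqref{eq:inU} and Fubini's theorem, it suffices to prove the bounds in (b) for
\[
 e(A):=\EE\big[\one_{\mathcal E}(\zeta)\,\|S(hf_{y,\zeta})-A(hf_{y,\zeta})\|\big],
\]
where $A$ is a measurable deterministic algorithm with $2m$ samples, of the type under consideration.

Run the sampling rule of $A$ on $hf_{y,\zeta}$. With probability at least $\frac78$ there are at most $k/16$ hits. For non-adaptive $A$ this follows from Markov's inequality, since the expected number of hits is at most $2m/R^d\leq k/128$. For $k\geq32m$ it is trivial. For $k=1$, with probability at least $\frac{127}{128}$ none of the points chosen for the input $0$ lies in $y+\Omega$, and then $A$ chooses the same points for $hf_{y,\zeta}$.

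Let $W$ be the span of the vectors $\Psi(x_i-y)$ over the hits. Let $\mathcal F$ be the $\sigma$-algebra generated by $y$ and the numbers $\zeta\cdot\Psi(x_i-y)$ at the hits. These data determine the run of $A$. Given $\mathcal F$, the vector $\Pi_W\zeta$ is fixed and $\Pi_{W^\perp}\zeta$ is standard Gaussian on $W^\perp$. This follows by induction over the queries: each query point is determined by the previous data, and conditioning a standard Gaussian vector on a linear functional leaves the orthogonal component standard Gaussian.

Let $\zeta'=\Pi_W\zeta+\Pi_{W^\perp}\tilde\zeta$, where $\tilde\zeta$ is a new independent standard Gaussian vector. Then $(y,\zeta')$ has the same law as $(y,\zeta)$, and $A$ receives the same data from $hf_{y,\zeta'}$ as from $hf_{y,\zeta}$. With $\Delta:=f_{y,\zeta}-f_{y,\zeta'}$, the triangle inequality gives
\begin{equation}\label{eq:coupling}
 2e(A)\geq h\,\EE\big[\one_{\mathcal E}(\zeta)\one_{\mathcal E}(\zeta')\,\|S(\Delta)\|\big].
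\end{equation}

Given $\mathcal F$, the variables $\zeta\cdot\Psi(x)$ and $\zeta'\cdot\Psi(x)$ are independent and normal, with mean $\mu_x:=\Pi_W\zeta\cdot\Psi(x)$ and standard deviation $\sigma_x\leq2$. By Jensen's inequality, $\EE\mu_x^2\leq|\Psi(x)|^2\leq4$, so $\PP(|\mu_x|>4)\leq\frac14$. By \eqref{eq:variance}, the $\mathcal F$-measurable set $\Omega'':=\{x\in\Omega':\sigma_x\geq\frac12,\ |\mu_x|\leq4\}$ satisfies
\begin{equation}\label{eq:good}
 \EE|\Omega''|\geq\big(\tfrac78\cdot\tfrac34-\tfrac14\big)|\Omega'|\gtrsim|\Omega|.
\end{equation}

\medskip
\textbf{Step 3 (Recovery).}
For $x\in\Omega''$ we have $T(x)=0$ and $(\mu_x,\sigma_x)\in[-4,4]\times[\frac12,2]$. Therefore $\EE[\,|\Delta(x+y)|\mid\mathcal F]$ is bounded below by a positive absolute constant. By \eqref{eq:good}, $\EE\|\Delta\|_{L^1}\gtrsim|\Omega|$. The two initial observations and \eqref{eq:coupling} give $e(A)\gtrsim h|\Omega|^{1/p}$ for $S=\iota_p$.

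\medskip
\textbf{Step 4 (Integration).}
We test $\int\Delta$ against $\chi:=|\Pi_{W^\perp}\zeta|^2-\dim W^\perp$. Condition on $\mathcal F$. Then $\chi$ is centered and independent of $\zeta'$. For $x\in\Omega$ with $\sigma_x>0$, write $\zeta\cdot\Psi(x)=\mu_x+\sigma_x\eta$, where $\eta$ is standard normal. The variable $\chi-(\eta^2-1)$ is centered and independent of $\eta$. Let $\varphi$ be the standard normal density. Since $\varphi''(s)=(s^2-1)\varphi(s)$, two integrations by parts give
\[
 \EE[\chi\,\Delta(x+y)\mid\mathcal F]
 =\int_\R\varphi''(s)\,\varrho\big(\mu_x-T(x)+\sigma_xs\big)\,ds
 =\sigma_x\,\varphi\Big(\frac{\mu_x-T(x)}{\sigma_x}\Big).
\]
This is non-negative, and it is at least $\frac12\varphi(8)$ on $\Omega''$. Points with $\sigma_x=0$ contribute zero. By \eqref{eq:good}, $\EE[\chi\int\Delta]\gtrsim|\Omega|$.

Given $\mathcal F$, the variable $\chi$ is a centered chi-squared variable with at most $k$ degrees of freedom. Thus $\EE\exp(|\chi|/(4\sqrt k))\lesssim1$, and the event $\{|\chi|>\sqrt k\,\ln^2m\}$ is negligible. It follows that
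\[
 \EE\Big[\one_{\mathcal E}(\zeta)\one_{\mathcal E}(\zeta')\Big|\int\Delta\Big|\Big]\gtrsim\frac{|\Omega|}{\sqrt k\,\ln^2m}\approx\frac{\sqrt k}m.
\]
Together with \eqref{eq:coupling}, this completes the proof of (b).
\end{proof}

\begin{proof}[Proof of the hardness results in Theorem~\ref{thm:main}]
First let $L=\bl^\ast<\infty$. For $s\in[0,1]$ choose $K$ with $k\asymp m^s$, taking $K=1$ for $s=0$ and $K=\lceil(32m)^{1/d}\rceil$ for $s=1$. By \eqref{eq:nh}, we have $h(k/m)^{1/p}\approx m^{-\psi_p(s)}$, where
\begin{equation}\label{eq:psi}
 \psi_p(s):=\alpha\max\Big\{s,\ \frac{1+s}D,\ \frac{(d+3)s}{2D}\Big\}+\frac{1-s}p.
\end{equation}
By Theorem~\ref{thm:lower}, it suffices to show that each term in \eqref{eq:b} is a value of $\psi_p$. We always have $\psi_p(0)=\frac1p+\frac\alpha D$. If $D\geq\frac{d+3}2$, then
\[
 \psi_p\Big(\frac1{D-1}\Big)=\frac1p+\frac{\alpha-1/p}{D-1}\qquad\text{and}\qquad\psi_p(1)=\alpha.
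\]
The condition $D\geq\frac{d+3}2$ holds for $d\geq3$, because $D>d$. For $d=2$ it means $\alpha+\gamma\geq\frac54$, which is automatic for $\bl^\ast\geq4$ and was assumed for $\bl^\ast=3$. For $d=1$ it means $D\geq2$. In the remaining case $d=1$, $D<2$, we have $\psi_p(1)=2\alpha/D$.

If $\bl^\ast=\infty$, apply the same argument with a finite $L$ and with $d(\alpha+\gamma_L)$ in place of $D$, and let $L\to\infty$.
\end{proof}

\begin{remark}\label{rem:GLT}
Let $\bl^\ast<\infty$. For small $s>0$ we have $\psi_p(s)=\psi_p(0)+s(\frac\alpha D-\frac1p)$. Together with Theorem~\ref{thm:erm}, this shows that $\bmc(\iota_p)=\frac1p+\frac\alpha D$ if and only if $p\geq D/\alpha$, also in the case excluded from Theorem~\ref{thm:main}.

In \cite{GLT} the bound is also proved for a smaller class, the restrictions to $Q$ of the unit ball over $\R^d$. Our results hold for this class too. If $\zeta\in\mathcal E$, then $g_\zeta(\,\cdot-y)\leq0$ on $\partial Q$. Subtracting $C_1V\ln m\sum_i(\varrho(-x_i)+\varrho(x_i-1))$ makes this function non-positive outside $Q$, leaves it unchanged on $Q$, and affects only the constants.
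\end{remark}

\begin{remark}\label{rem:grid}
A tensor product grid with at most $m$ points misses a coordinate slab of width $\gtrsim m^{-1/d}$. A hat function of height one across this slab belongs to $\mathcal S(3,Cm^{1/d})$. If $\bl^\ast<\infty$, Lemma~\ref{lem:amplify} with $n=\lceil m^{1/D}\rceil$ shows that a multiple of it of height $\approx m^{-\alpha/D}$ belongs to $U$. Hence the $L^p$ order of any algorithm based on such grids is at most $\frac1{dp}+\frac\alpha D<\frac2d$. For $\bl^\ast=\infty$, let $L\to\infty$ as above.
\end{remark}

\section{Adaptive randomized algorithms}\label{sec:adaptive}

In this section $d\geq5$ and $L=\bl^\ast<\infty$. The spikes in Section~\ref{sec:lower} have independent heights, but their positions are all determined by the single shift $y$. We show that some redundancy of this kind is unavoidable. The error is confined to the small caps of a function in a multiple of $\mathcal C_L$, and this class has far smaller entropy than the class of all Lipschitz convex functions. An adaptive algorithm can therefore predict, from the errors it has seen, where most of the others are.

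\subsection{Entropy of the Convex Parts}

\begin{lemma}\label{lem:convexentropy}
For $0<\varepsilon\leq1$, the class $\mathcal C_L^0:=\{G\in\mathcal C_L:G(0)=0\}$ contains an $\varepsilon$-net with respect to the norm of $C(Q)$ whose cardinality is at most $\exp(C\varepsilon^{-2}\ln^2(2/\varepsilon))$.
\end{lemma}

\begin{proof}
Define $\mathcal C_j^0$ in the same way; its elements are bounded by $1$ on $Q$. For $x_1,\dots,x_N\in Q$ and independent random signs $\epsilon_i$, let
\[
 R_j=\EE\sup_{G\in\mathcal C_j^0}\sum_{i=1}^N\epsilon_iG(x_i).
\]
Then $R_1\leq\sqrt{dN}$. On $Q$, each element of $\mathcal C_{j+1}^0$ is a convex combination of functions $G+\varrho(H-G-a)$ with $G,H\in\mathcal C_j^0$ and $0\leq a\leq2$. By the contraction principle \cite[Section~4.2]{LT}, composition with a $1$-Lipschitz function does not increase such a Rademacher average. Hence $R_{j+1}\leq3R_j+2\sqrt N$, and $R_L\lesssim\sqrt N$. If the points are shattered with margin $\varepsilon$, then $R_L\geq N\varepsilon$, and therefore $N\lesssim\varepsilon^{-2}$.

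We now use the covering lemma of Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH}. It implies that a class of $[-1,1]$-valued functions on $N'$ points, which shatters no set of more than $F\geq1$ points with margin $\varepsilon/4$, is covered by $\exp(CF\ln^2(2N'/\varepsilon))$ uniform balls of radius $\varepsilon$. Apply this on a grid of mesh $\varepsilon$ in $Q$, with $F\lesssim\varepsilon^{-2}$. All functions in $\mathcal C_L^0$ are $1$-Lipschitz, so choosing one of them in each ball gives a $4\varepsilon$-net in $C(Q)$. It remains to rescale $\varepsilon$.
\end{proof}

\subsection{Locating the Error}

We use $\mathcal H$, $I$, $v$, $X$ and $A_X$ from Section~\ref{sec:upper}.

\begin{lemma}\label{lem:onelevel}
Let $h\in\mathcal H$, $t=h^{-1/\alpha}$ and $r=(t^D/m)^{1/d}$. There is an adaptive randomized algorithm with $O(m\ln m)$ samples that, given $f\in U$, returns a function $f_h$ with $|f_h|\leq1$ and the following property. With probability $1-O(m^{-2\alpha}\ln m)$, the set $\widetilde E_h=\{|f-f_h|>7h\}$ satisfies
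\[
 |\widetilde E_h|\lessapprox\min\{1,\ t/m,\ r^4/m\},\qquad\text{and}\qquad\widetilde E_h=\varnothing\ \text{ unless }\ m\lessapprox t^D.
\]
\end{lemma}

\begin{proof}
Compute $g=A_X(f)$ and let $E=\{|f-g|>7h\}$. The first bound in \eqref{eq:level2} reads $|E|\lessapprox r^d/m$. If $r\leq1$ or $r^4\geq t$, then $f_h=g$ has the required properties, by \eqref{eq:level1} and \eqref{eq:level2}. So assume that $1<r^4<t$. It suffices to achieve $|\widetilde E_h|\lessapprox r^4/m$.

\medskip
\textbf{Step 1 (Candidate sets).}
By \eqref{eq:inclusion}, $E\subset\mathcal B(u,h,v)$ for an unknown $u\in P\,\mathcal C_L^0$. The number $P$ is known, and $P/h\approx rm^{1/d}$. Put $\varepsilon_j=2^{-j}P/(3r^2)$, and let $J\lesssim\ln m$ be the number of indices $j\geq1$ with $\varepsilon_j\geq h$. From $\varepsilon_{J+1}<h$ we get
\begin{equation}\label{eq:J}
 2^{-Jd}\lessapprox r^d/m.
\end{equation}
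For $1\leq j\leq J$, take an $\varepsilon_j$-net of $P\,\mathcal C_L^0$ as in Lemma~\ref{lem:convexentropy}. For each element $\tilde u$ of this net, choose a Borel subset of $Q$ of positive measure that contains $\mathcal B(\tilde u,3\varepsilon_j,(5\varepsilon_j/h)^dv)$. By Lemma~\ref{lem:caps}(b), its measure can be taken to be
\[
 \lesssim v^2\,(\varepsilon_jP/h^2)^d\approx2^{-jd}.
\]
We obtain a family $\mathfrak B_j$ of sets, independent of $f$, with $\ln\#\mathfrak B_j\lessapprox4^jr^4$. By Lemma~\ref{lem:caps}(c), some member of $\mathfrak B_j$ contains $E$.

\medskip
\textbf{Step 2 (Successive localization).}
One sample of $f$ decides whether a given point belongs to $E$. Let $B_0=Q$. For $j=1,\dots,J$, sample $f$ at $m$ independent uniform points of $B_{j-1}$. Let $B_j$ be the first member of $\mathfrak B_j$ that contains all those among these points that lie in $E$. Then the points miss $(E\cap B_{j-1})\setminus B_j$. By a union bound over $\mathfrak B_j$, conditionally on the earlier rounds, we have with probability at least $1-m^{-2\alpha}$ that
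\[
 |(E\cap B_{j-1})\setminus B_j|\leq|B_{j-1}|\,\frac{\ln\#\mathfrak B_j+2\alpha\ln m}m\lessapprox2^{-j(d-2)}\,\frac{r^4}m.
\]
The sets on the left cover $E\setminus B_J$. Summing over $j$ gives $|E\setminus B_J|\lessapprox r^4/m$.

\medskip
\textbf{Step 3 (Correction).}
Sample $f$ at $m$ independent uniform points of $B_J$. Let $g'$ be the first element of $\mathcal N_h$ with $|f-g'|\leq h$ at these points. By a union bound over $\mathcal N_h$, Lemma~\ref{lem:entropy} and \eqref{eq:J}, we have with probability at least $1-m^{-2\alpha}$ that
\[
 |\{x\in B_J:|f(x)-g'(x)|>h\}|\lessapprox|B_J|\,\frac tm\lessapprox\frac{r^dt}{m^2}\leq\frac{r^4}m.
\]
Since $m=t^Dr^{-d}$, the last inequality is equivalent to $r^{2d-4}\leq t^{D-1}$. This holds because $r^4<t$ and $D>d$. Now let $f_h=g'$ on $B_J$ and $f_h=g$ elsewhere.
\end{proof}

\subsection{Combining the Levels}

\begin{proof}[Proof of Theorem~\ref{thm:ad}]
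Apply Lemma~\ref{lem:onelevel} for every $h_i=2^{-i}$ with $0\leq i\leq I$. This uses $O(m\ln^2m)$ samples. Let $[\,\cdot\,]_a$ denote truncation to $[-a,a]$, and return
\[
 \hat f:=f_{h_0}+\sum_{i=1}^I\big[f_{h_i}-f_{h_{i-1}}\big]_{21h_i}.
\]
The set $\widetilde E_{h_0}$ is empty. If $x$ lies in none of the sets $\widetilde E_{h_i}$, then no truncation is active at $x$, and $|f(x)-\hat f(x)|\leq7h_I$. Otherwise, let $i$ be the first index with $x\in\widetilde E_{h_i}$. The terms with index below $i$ add up to $f_{h_{i-1}}(x)$, so $|f(x)-\hat f(x)|\leq14h_i+42h_i$. Hence
\[
 |f-\hat f|\leq7m^{-2\alpha}+56\sum_{i=1}^Ih_i\one_{\widetilde E_{h_i}}.
\]
The function $\hat f$ is uniformly bounded, so the exceptional events contribute $\lessapprox m^{-2\alpha}$ to the expected error. For $t=m^s$ we have $r^4=m^{4(Ds-1)/d}$. The computation in Step~3 of the proof of Theorem~\ref{thm:erm} therefore gives
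\[
 \EE\|f-\hat f\|_{L^p}\lessapprox m^{-\min\Phi_{d/4}},
\]
with $\Phi_{d/4}$ as in \eqref{eq:Phi}. Since $D>1+d/4$, this minimum is the left-hand side of \eqref{eq:ad}. The right-hand side follows from Theorem~\ref{thm:lower}(b) and \eqref{eq:psi} with $s=0$ and $s=1$.

If $1/\alpha<p<D/\alpha$, then $b(p)=\frac1p+\frac{\alpha-1/p}{D-1}$. This is strictly smaller than each of the three terms on the left of \eqref{eq:ad}, because $d/4>1$. For all other $p$, the right-hand side of \eqref{eq:ad} equals $b(p)$. By Theorem~\ref{thm:main}, this proves the claim for $\iota_p$.

For integration, use $\hat f$ in place of $g$ in the randomized quadrature rule at the end of Section~\ref{sec:upper}, and apply Theorem~\ref{thm:lower}(b) once more. It follows that $\bad(\INT)-\frac12$ lies between the two sides of \eqref{eq:ad} for $p=2$. Since $2<D/\alpha$, it exceeds $b(2)$ if and only if $\alpha>\frac12$.
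\end{proof}

\end{document}
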